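# Conformal spheres of optimal regularity through an arbitrary Cantor set

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $2\le n<m$, $\mathbb B$ is the closed unit ball of $\mathbb R^{n+1}$, and $\mathbb S^n=\partial\mathbb B$. An *embedding* is a homeomorphism onto its image.

### Known results

Hajłasz and Zhou [HZ] proved that every Cantor set $C\subset\mathbb R^{n+1}$ lies in the image of an embedding $f\in W^{1,n}(\mathbb S^n,\mathbb R^{n+1})$. Their map is a smooth embedding off $f^{-1}(C)$, and this set has Hausdorff dimension zero. They observed that $W^{1,p}$ with $p>n$ is impossible in general. To my knowledge, theirs is the best result so far that applies to all Cantor sets.

More is known for special sets and for non-injective maps.

- Uniformly disconnected compact sets lie on quasisymmetrically embedded cubes [BV]. See [HV] for arcs in metric spaces.
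- Väisälä [Vä] constructed particular quasiconformal images of a ball whose boundaries have positive measure.
- There are space-filling maps in $W^{1,n}$ [HT] and in finer Lorentz–Sobolev classes [WZ].
- There are $(n/m)$-Hölder maps of an $n$-cube onto an $m$-cube. This is due to Badger and Palmer [BP] and, independently, to Shchepin (see [BP]).

### New results

We make the sphere conformal, extend it to a quasiconformal ball, and determine how smooth it can be. The *distortion* of an immersion is the supremum of the ratio between the largest and smallest singular values of its derivative. *Conformal* means distortion $1$. We write $B^s_{p,q}$ and $F^s_{p,q}$ for the Besov and Triebel–Lizorkin spaces, with $p<\infty$ for the latter.

**Theorem 1.** *Let $C\subset\mathbb R^m$ be nonempty, compact and totally disconnected. There is an embedding $\Phi:\mathbb B\to\mathbb R^m$ such that $f=\Phi|_{\mathbb S^n}$ and $E=f^{-1}(C)$ have the following properties.*

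- (a) *$f\in B^{n/p}_{p,q}$ for all $0<p<\infty$, $q>1$, and $f\in F^{n/p}_{p,q}$ for all $1<p<\infty$, $q>0$. In particular, $f\in W^{s,n/s}$ for every real $s\in(0,n)$.*
- (b) *$C\subset f(\mathbb S^n)$.*
- (c) *$E$ has Hausdorff dimension zero.*
- (d) *$f$ is a $C^\infty$ conformal embedding on $\mathbb S^n\setminus E$.*
- (e) *$\Phi$ is a $C^\infty$ embedding of distortion at most $3$ on $\mathbb B\setminus E$.*

The theorem of [HZ] is the case $m=n+1$, $s=1$, without conformality and without (e). By (e), every Cantor set in $\mathbb R^{n+1}$ lies on the boundary of a Jordan domain quasiconformally equivalent to a ball.

In view of [BP], one might expect that $f$ can also be made Hölder continuous. In fact, injectivity rules out every prescribed modulus of continuity.

Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\omega(0+)=0$. A map $g$ has *modulus $M\omega$* if $|g(x)-g(y)|\le M\omega(|x-y|)$. It has *modulus $O(\omega)$* if this holds for some $M$. A set is *$\omega$-connected* if, for some $M$, any two of its points are joined in it by a path defined on $[0,1]$ with modulus $M\omega$.

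**Theorem 2.** *For every $\omega$ there is a Cantor set $C\subset\mathbb R^m$ contained in none of the following:*

- (i) *an $\omega$-connected compact set homeomorphic to a subset of $\mathbb S^2$, such as the image of an embedding of $[0,1]$ or $\mathbb S^2$ with modulus $O(\omega)$;*
- (ii) *the image of an embedding of $\mathbb S^n$ that has modulus $O(\omega)$ and belongs to $W^{1,p}$ for some $p>n-1$;*
- (iii) *the image of an $\alpha$-Hölder embedding of $\mathbb S^n$ with $\alpha>\frac{n-1}{m-1}$.*

Note that $\frac{n-1}{m-1}$ is smaller than the space-filling exponent $\frac nm$. The two theorems lead to an exact classification.

**Corollary 3.** *Let $\mathcal X$ be $B^s_{p,q}(\mathbb S^n)$ or $F^s_{p,q}(\mathbb S^n)$, where $s>0$ if $n=2$, and $s>n/m$ if $n\ge3$. Every Cantor set in $\mathbb R^m$ lies in the image of an embedding of class $\mathcal X$ if and only if*

$$sp<n,\qquad\text{or}\qquad sp=n\ \text{ and }\ \begin{cases}q>1&\text{for }B^s_{p,q},\\ p>1&\text{for }F^s_{p,q}.\end{cases}\tag{1}$$

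By [ST], condition (1) says exactly that $\mathcal X\not\subset L^\infty$. For $n\ge3$ and $s\le n/m$, it is still sufficient, but I do not determine whether it is always necessary.

Growing a tree of thin fingers towards $C$ is the scheme of [HZ]. The conformal flatness of tubes around curves is classical and goes back to Cartan [Ca]. The new ingredients are an exactly conformal finger with uniform estimates on all derivatives (Lemma 5), and totally disconnected sets that force connections (Proposition 7).

### Standard facts used

Function spaces on $\mathbb S^n$ are defined through charts [T].

**(F1)** [T, §2.6.1] For an integer $N>n/p$, an equivalent quasi-norm on $B^{n/p}_{p,q}(\mathbb R^n)$ is
$$\|u\|_p+\Big\|\Big(2^{in/p}\sup_{|h|\le2^{-i}}\|\Delta_h^Nu\|_p\Big)_{i\ge0}\Big\|_{\ell^q}.$$

**(F2)** [ST, Vy] For $0<p<P<\infty$ and $q\le q'$, the Sobolev, Franke and Jawerth embeddings give
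$$B^{n/p}_{p,q}\subset B^{n/P}_{P,q'},\qquad B^{n/p}_{p,P}\subset F^{n/P}_{P,q},\qquad F^{n/p}_{p,q}\subset B^{n/P}_{P,p}.$$
On $\mathbb S^n$, a space with parameters $(s,p)$ embeds in every space with parameters $s'<s$, $p'\le p$.

**(T1)** [HW] A closed set of topological dimension at most $m-2$ does not disconnect a connected open subset of $\mathbb R^m$. A countable union of compact zero-dimensional sets is zero-dimensional.

**(T2)** [B] Disjoint closed subsets of a compact metric space can be separated by a closed set whose subcontinua are all indecomposable. Hence points of $\mathbb R^m$ have arbitrarily small open neighborhoods whose boundaries contain no arc. There are also nondegenerate planar continua containing no arc, such as the pseudo-arc.

**(T3)** (van Kampen–Flores [M, §5.1]) Under any continuous map of the complete graph $K_5$ into the plane, some two vertex-disjoint edges have intersecting images.

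## 2. A Besov estimate

**Lemma 4.** *Let $J\ge1$ be an integer. Suppose that $u\in C^\infty(\mathbb R^n)$ vanishes outside $B(x_0,1)$ and*
$$|D^ku(x)|\le A_k\,\varepsilon\,(|x-x_0|+2^{-J})^{-k}\qquad(k\ge1).$$
*Then $\|u\|_{B^{n/p}_{p,q}}\lesssim\varepsilon J^{1/q}$ for $0<p<\infty$ and $q>0$, with a constant depending only on $n,p,q$ and the $A_k$.*

*Proof.* Take $x_0=0$. Fix a smooth $\zeta$ equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\zeta_j(x)=\zeta(2^jx)$ and $c_j=u(2^{-j}e_1)$, so that $c_0=0$. Then $u=\sum_{j=0}^Ju_j$, where
$$u_j=(\zeta_j-\zeta_{j+1})(u-c_j)+\zeta_{j+1}(c_{j+1}-c_j)\quad(j<J),\qquad u_J=\zeta_J(u-c_J).$$

The gradient bound gives $|u-c_j|\lesssim\varepsilon$ on the annulus $2^{-j-1}\le|x|\le2^{1-j}$, and $|u-c_J|\lesssim\varepsilon$ on $B(0,2^{1-J})$. Thus $u_j$ is supported in $B(0,2^{1-j})$ and $|D^ku_j|\lesssim\varepsilon2^{jk}$ for all $k\ge0$. For $|h|\le2^{-i}$ it follows that
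$$2^{in/p}\|\Delta_h^Nu_j\|_p\lesssim\varepsilon\,2^{(i-j)n/p}\min(1,2^{(j-i)N})\le\varepsilon\,2^{-\theta|i-j|},$$
where $\theta=\min(n/p,N-n/p)>0$.

Sum over $j$, using $p$-th powers if $p<1$. The $i$-th term in (F1) is then $\lesssim\varepsilon2^{-\theta\max(i-J,0)}$. Also $\|u\|_p\lesssim\varepsilon$. The lemma follows. ∎

## 3. Conformal fingers

Regard $\mathbb R^n\subset\mathbb R^{n+1}\subset\mathbb R^m$ as coordinate subspaces. Put
$$\mathbf e=e_{n+1},\qquad \mathbb H=\{y\in\mathbb R^{n+1}:y_{n+1}\le0\},\qquad S_-=\mathbb S^n\cap\mathbb H.$$

A smooth embedding $\Phi:\mathbb B\to\mathbb R^m$ is *admissible* if it has distortion at most $3$ and $\Phi|_{\mathbb S^n}$ is conformal.

A point $x\in\mathbb S^n$ is *flat* if $\Phi=I\circ\mu$ near $x$, where $I$ is an isometry of $\mathbb R^m$ and $\mu$ is a Möbius map of $\mathbb B$ onto $\mathbb H\cup\{\infty\}$ with $\mu(x)=0$. In that case $\Phi(\mathbb B)$ coincides with $I(\mathbb H)$ near $\Phi(x)$. The *outward direction* at $x$ is $DI(\mathbf e)$.

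### 3.1. The straight finger

Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=\pi/2$ on $[4,\infty)$, and $0\le\chi'\le\frac12$. For $T\ge10$ let $T'=T+4$, and define
$$\phi(t)=\chi(t)-\chi(t-T),\qquad\rho'=-\rho\cos\phi,\qquad z'=\rho\sin\phi,\qquad\rho(0)=1,\quad z(0)=0.$$
On $[4,T]$ we have $\phi=\pi/2$ and $\rho=\rho_0$, a constant independent of $T$. For $t\ge T'$, the function $z$ is constant, with value $z_\infty=\rho_0T+\text{const}$.

Write $\xi=(\xi',-h)\in S_-$, where $0\le h\le1$. Set
$$X(t,\xi)=z\,\mathbf e+\rho\,Y,\qquad Y=\frac{(\xi',-h\cos\phi)}{1+h\sin\phi}.$$
Here $|Y|\le1$. Using $|\xi'|^2+h^2=1$, one checks that
$$\nu:=\sin\phi\,\mathbf e-\cos\phi\,Y=\frac{(-\xi'\cos\phi,\ h+\sin\phi)}{1+h\sin\phi}$$
is a unit vector, and that
$$\partial_\phi Y=\frac{h\,\nu}{1+h\sin\phi},\qquad\nu\cdot d_\xi Y=0,\qquad|d_\xi Y|=\frac{|d\xi|}{1+h\sin\phi}.$$
Since $\partial_tX=\rho(\nu+\phi'\partial_\phi Y)$, we obtain
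$$|dX|^2=\frac{\rho^2}{(1+h\sin\phi)^2}\big(\lambda^2dt^2+|d\xi|^2\big),\qquad\lambda=1+h(\sin\phi+\phi')\in[\tfrac12,\tfrac52].\tag{2}$$
At the two ends,
$$X=e^{-t}\xi\quad(t\le0),\qquad X=z_\infty\mathbf e+\rho(T')e^{T'-t}\xi\quad(t\ge T').\tag{3}$$

Define $\widetilde X(e^{-t}\xi)=X(t,\xi)$, $\widetilde X(0)=z_\infty\mathbf e$, and $\widetilde X(\infty)=\infty$. By (2) and (3), this is a smooth immersion of $\mathbb H\cup\{\infty\}$. It has distortion at most $5/2$ and is conformal on the boundary. It is injective on the boundary, because there $X=(\rho\xi',z)$ and $z-\rho$ is strictly increasing.

The image omits the point $z_\infty\mathbf e+2e_1$. Compose $\widetilde X$ with an inversion centered at this point, and precompose with a Möbius map from $\mathbb B$. We get an immersion $\Phi_0:\mathbb B\to\mathbb R^{n+1}$ that is injective on $\mathbb S^n$.

Such an immersion is injective. Indeed, its Jacobian has constant sign, so by degree theory points inside $\Phi_0(\mathbb S^n)$ have one preimage and points outside have none. By openness, no interior point is then mapped to $\Phi_0(\mathbb S^n)$.

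Hence **$\widetilde X$ is injective and $\Phi_0$ is admissible**. The inversion preserves the half-space $\{y_{n+1}\le z_\infty\}$, so by (3), **$\Phi_0$ has a flat point**.

### 3.2. Fingers along arbitrary arcs

**Lemma 5.** *Let $\Phi$ be admissible with a flat point $x$. Let $\gamma:[0,L]\to\mathbb R^m$ be a smooth embedded unit-speed arc, straight near both ends. Assume that it leaves $\gamma(0)=\Phi(x)$ in the outward direction and has no other point in $\Phi(\mathbb B)$. Let*
$$\sigma=\{\gamma(L)+t\gamma'(L):0<t\le d\}$$
*be disjoint from $\gamma$ and $\Phi(\mathbb B)$.*

*For all small $\varepsilon>0$ there are admissible maps $\Phi_\varepsilon$ and neighborhoods $D_\varepsilon$ of $x$, shrinking to $x$ as $\varepsilon\to0$, such that:*

1. *$\Phi_\varepsilon=\Phi$ off $D_\varepsilon$, while $\Phi_\varepsilon(D_\varepsilon)$ lies within $2\varepsilon$ of $\gamma$ and misses $\sigma$;*
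2. *$\Phi_\varepsilon$ has a flat point in $D_\varepsilon$, called the tip, with image $\gamma(L)$ and outward direction $\gamma'(L)$;*
3. *$(\Phi_\varepsilon-\Phi)|_{\mathbb S^n}\to0$ in $B^{n/p}_{p,q}$ for all $0<p<\infty$ and $q>1$.*

*Proof.* We may assume that $I$ is the identity. Implicit constants may depend on $\gamma$ and on the order of differentiation, but not on $\varepsilon$.

**Step 1: bending the target.** Extend $\gamma$ straight at both ends. Let $v_1,\dots,v_n$ be the parallel orthonormal normal fields along $\gamma$ with $v_i(0)=e_i$. Thus $v_i'=-\kappa_i\gamma'$, where $\kappa_i=\gamma''\cdot v_i$. Put
$$\Gamma(y',\tau)=\gamma(\tau)+\sum_{i=1}^ny_iv_i(\tau),\qquad\text{so that}\qquad|d\Gamma|^2=|dy'|^2+(1-\kappa(\tau)\cdot y')^2d\tau^2.\tag{4}$$
The map $\Gamma$ embeds a neighborhood $\mathcal N\subset\mathbb R^{n+1}$ of the segment $[0,L\mathbf e]$. It is the identity near $0$ and an affine isometry near $L\mathbf e$.

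Choose $T$ so that $\varepsilon z_\infty=L$. Then $T\asymp1/\varepsilon$. Let
$$\Xi=\Gamma(\varepsilon X)\quad(t\ge-1),\qquad a(t)=\varepsilon\rho_0\,\kappa(\varepsilon z(t))\in\mathbb R^n\quad(t\in\mathbb R).$$
We have $|a|\lesssim\varepsilon$, and all derivatives of $a$ are uniformly bounded. For small $\varepsilon$, $|a|\le\frac14$ and $\kappa(\varepsilon z(t))=0$ unless $t\in[4,T]$. On $[4,T]$ we have $\rho'=0$ and $z'=\rho=\rho_0$. Hence on the boundary $h=0$, formula (4) gives
$$|d\Xi|^2=\varepsilon^2\rho^2\big((1-a\cdot\xi)^2dt^2+|d\xi|^2\big).\tag{5}$$

**Step 2: the same conformal structure in the domain.** The vector field
$$V_t(y)=-y+(a(t)\cdot y)\,y+\tfrac12(1-|y|^2)\,a(t)$$
is a sum of generators of a dilation, a translation and a special conformal transformation. It is tangent to $\partial\mathbb H$. So there is a smooth path $G_t$, $t\in\mathbb R$, in the Möbius group of $\mathbb H\cup\{\infty\}$ satisfying
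$$G_0=\mathrm{id},\qquad\partial_tG_t(y)=DG_t(y)V_t(y).$$
Write $|G_t'|$ for its conformal factor, and put $\Psi(t,\xi)=G_t(\xi)$. On the unit sphere, $V_t(\xi)=-(1-a\cdot\xi)\xi$. Therefore
$$|d\Psi|^2=|G_t'(\xi)|^2\big((1-a\cdot\xi)^2dt^2+|d\xi|^2\big).\tag{6}$$
Also $G_t(y)=e^{-t}y$ for $t\le0$, and $G_t(y)=G_{T'}(e^{T'-t}y)$ for $t\ge T'$.

For fixed $t$ and $y$, the point $y_\tau=G_\tau^{-1}G_t(y)$ satisfies $\dot y_\tau=-V_\tau(y_\tau)$. The fields $V_\tau$ point strictly inward on the spheres of radii $1$ and $2$. Letting $\tau$ decrease from $t$, we see that $G_t(\mathbb B)\subset\operatorname{int}G_\tau(\mathbb B)$ for $\tau<t$, and that $|y_\tau|\le2$ if $|y|\le2$.

Consequently $\Psi$ is a diffeomorphism of $\mathbb R\times S_-$ onto $\mathbb H\setminus\{b\}$, where $b=G_{T'}(0)\in\partial\mathbb H$. For $t\ge0$, the map $G_t$ has no pole in $2\mathbb B$. The symmetric part of $DV_\tau(y)$ is $(-1+a\cdot y)\,\mathrm{Id}$. Taking $y=0$ above, we therefore get
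$$r_t:=|G_t'(0)|=\exp\int_0^t(-1+a(\tau)\cdot y_\tau)\,d\tau\ge e^{-2t}\qquad(t\ge0).\tag{7}$$

**Step 3: the new embedding.** On $\mathbb H\cap2\mathbb B$ define $g=\Xi\circ\Psi^{-1}$, with $g(b)=\gamma(L)$. By (3),
$$g(y)=\varepsilon y\quad(|y|\ge1),\qquad g=\Gamma\big(L\mathbf e+\varepsilon\rho(T')G_{T'}^{-1}\big)\quad\text{on }\mathbb H\cap G_{T'}(\mathbb B).\tag{8}$$
Thus $g$ is a smooth embedding. By (5) and (6), its restriction to $\partial\mathbb H$ is conformal. By (2), (4) and (6), its distortion is at most $\frac52+O(\varepsilon)\le3$.

Let $D_\varepsilon=\mu^{-1}(\mathbb H\cap\varepsilon\mathbb B)$. Put $\Phi_\varepsilon=g(\mu/\varepsilon)$ on $D_\varepsilon$, and $\Phi_\varepsilon=\Phi$ elsewhere. By (8), this is a smooth immersion satisfying assertion 2.

To prove injectivity, fix $r\in(0,L)$ so small that $\Gamma$ and $\Phi\circ\mu^{-1}$ are the identity on $\{|y|<r\}$ within their domains, and $\Phi(\mathbb B)$ coincides with $\mathbb H$ in that ball. Since $\gamma$ meets $\Phi(\mathbb B)$ only at $0$, we can shrink $\mathcal N$, independently of $\varepsilon$, so that
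$$y\in\mathcal N,\quad\Gamma(y)\in\Phi(\mathbb B)\quad\Longrightarrow\quad y\in\mathbb H,\quad|y|<r.$$
Suppose $\Phi_\varepsilon(w)=\Phi(w')$ with $w\in D_\varepsilon$ and $w'\notin D_\varepsilon$. This point equals $\Gamma(y)$ for some $y\in\varepsilon\widetilde X(\mathbb H\cap\mathbb B)\subset\mathcal N$. The implication gives $y=\mu(w')$, so $y\in\mathbb H$ and $|y|>\varepsilon$. But $\widetilde X$ is injective and fixes $\mathbb H\setminus\mathbb B$ pointwise, a contradiction. So $\Phi_\varepsilon$ is admissible.

For $t\ge0$, the point $\varepsilon X$ is within $\varepsilon$ of $[0,L\mathbf e]$. This gives the distance bound in assertion 1. The points of $\varepsilon X$ on the axis $\mathbb R\mathbf e$ have height at most $L$. As $\Gamma$ is injective on $\mathcal N$, the finger misses a fixed initial part of $\sigma$. For small $\varepsilon$ it misses the rest by the distance bound.

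**Step 4: derivative estimates.** For $0\le t\le T'$, consider
$$\widetilde G_t=(G_t-G_t(0))/r_t.$$
These Möbius maps fix $0$, have conformal factor $1$ there, and have no pole in $2\mathbb B$. Each is thus an orthogonal map composed with
$$y\mapsto\frac{y+|y|^2\beta}{1+2\beta\cdot y+|\beta|^2|y|^2},\qquad|\beta|\le\tfrac12.$$
So all derivatives of $\widetilde G_t$ on $\mathbb B$, and of its inverse on $\widetilde G_t(\mathbb B)$, are uniformly bounded.

Now write
$$\frac{\Psi(t+\tau,\xi)-G_t(0)}{r_t}=\widetilde G_t\big(G_t^{-1}G_{t+\tau}(\xi)\big).$$
At $\tau=0$, all derivatives of the right side in $(\tau,\xi)$ are uniformly bounded. This follows from the equation for $G_t$ and the bounds on the derivatives of $a$. By (6), the first derivative also has a uniformly bounded inverse. Hence $|D^k\Psi^{-1}|\lesssim r_t^{-k}$ at $y=\Psi(t,\xi)$.

All derivatives of $X$ of positive order are uniformly bounded for $t\ge0$. So $|D^k\Xi|\lesssim\varepsilon$, and the chain rule gives
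$$|D^kg(y)|\lesssim\varepsilon r_t^{-k}\qquad(k\ge1).$$
By (8), the same bound holds on $\mathbb H\cap G_{T'}(\mathbb B)$ with $t=T'$. In both cases $y,b\in G_t(\mathbb B)$, so $|y-b|\lesssim r_t$. Together with (7), this yields
$$|D^kg(y)|\lesssim\varepsilon\,(|y-b|+e^{-2T'})^{-k}\qquad(y\in\mathbb H\cap\mathbb B).$$

In the fixed chart $\mu$, the difference $(\Phi_\varepsilon-\Phi)|_{\mathbb S^n}$ equals $g(y/\varepsilon)-y$ for $|y|\le\varepsilon$ and vanishes elsewhere. It satisfies the hypothesis of Lemma 4 with $x_0=\varepsilon b$ and any $J$ such that $2^{-J}\le\varepsilon e^{-2T'}$. We can take $J\lesssim1/\varepsilon$. Its quasi-norm is therefore $O(\varepsilon^{1-1/q})$, which proves assertion 3. ∎

## 4. Proof of Theorem 1

Say that an open set $W\subset\mathbb R^m$ *faces* a flat point $x$ if, for some $r>0$, it contains
$$I\big(\{y\in\mathbb R^{n+1}:|y|<r,\ y_{n+1}>0\}\big).$$
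All points of $\mathbb S^n$ near $x$ are then flat, and $W$ faces them too.

We construct admissible maps $\Phi_k$ and finite families $\mathcal T_k$ of triples $(x,U,W)$ with the following properties.

1. The point $x$ is flat for $\Phi_k$, and $U$ is a relatively open neighborhood of $x$ in $\mathbb B$. The set $W\subset\mathbb R^m\setminus\Phi_k(\mathbb B)$ is open and connected, faces $x$, and meets $C$.
2. The sets $\overline U$ are pairwise disjoint. The sets $W$ are pairwise disjoint and cover $C$.
3. For $k\ge1$, each triple has a parent $(\hat x,\hat U,\hat W)\in\mathcal T_{k-1}$ with $\overline U\subset\hat U$ and $W\subset\hat W$. Moreover,
$$\operatorname{diam}W\le2^{-k},\qquad\operatorname{diam}\Phi_k(U)\le2^{-k},\qquad\sum_{\mathcal T_k}(\operatorname{diam}U)^{1/k}\le2^{-k}.$$
4. We have $\Phi_{k+1}=\Phi_k$ off $\bigcup_{\mathcal T_k}U$, and $|\Phi_{k+1}-\Phi_k|\le3\cdot2^{-k}$ for $k\ge1$.
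5. The quasi-norm of $(\Phi_{k+1}-\Phi_k)|_{\mathbb S^n}$ in $B^{nj}_{1/j,\,1+1/j}$ is at most $2^{-k}$ for $1\le j\le k$.

**Start.** Take $\Phi_0$ from §3.1, translated so that its image misses $C$. Use its flat point, $U=\mathbb B$, and the connected set $W=\mathbb R^m\setminus\Phi_0(\mathbb B)$.

**Inductive step.** Fix $(x,U,W)\in\mathcal T_k$. By property 2, $C\cap W$ is compact. Split it into finitely many small clopen pieces, and take the components of small neighborhoods of these pieces. This gives disjoint connected open sets $O_1,\dots,O_l\subset W$ of diameter at most $2^{-k-1}$ that cover $C\cap W$, each meeting $C$.

Choose distinct flat points $x_1,\dots,x_l\in U$ faced by $W$. By (T1), $W\setminus C$ is connected. Since $m\ge3$, general position gives disjoint smooth embedded arcs $\gamma_i$ such that:

- $\gamma_i$ starts at $\Phi_k(x_i)$ with an outward straight segment;
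- apart from its initial point, $\gamma_i$ lies in $W\setminus C$;
- $\gamma_i$ ends with a straight segment in $O_i$.

Let $\sigma_i\subset O_i\setminus\bigcup_j\gamma_j$ be a short half-open prolongation of $\gamma_i$, as in Lemma 5. By (T1), the open set $O_i\setminus\bigcup_j\gamma_j$ is connected. So it contains a compact connected set $R_i$ containing $C\cap O_i$ and the far endpoint of $\sigma_i$.

Do this for every triple. Then apply Lemma 5 to all the arcs, one after another. At each application take $\varepsilon\le2^{-k-1}$ so small that:

- $D_\varepsilon$ lies in the relevant $U$ and stays away from the other base points and the earlier tips;
- the new finger misses all the other arcs and all the sets $R_j$ and $\sigma_j$;
- the total change satisfies property 5.

Call the resulting map $\Phi_{k+1}$. For $k\ge1$, both $\Phi_k(U)$ and $\Phi_{k+1}(U)$ lie within $2^{-k}$ of $\overline W$. This gives property 4.

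Let $W_i$ be the component of $O_i\setminus\Phi_{k+1}(\mathbb B)$ containing $R_i\cup\sigma_i$. A small half-ball in front of the $i$-th tip is connected, lies in $O_i\setminus\Phi_{k+1}(\mathbb B)$, and meets $\sigma_i$. So $W_i$ faces that tip. The tips, sufficiently small neighborhoods of them, and the sets $W_i$ form $\mathcal T_{k+1}$.

**The limit.** By property 4, $\Phi_k$ converges uniformly to a continuous map $\Phi$. Put
$$E=\bigcap_k\bigcup_{\mathcal T_k}\overline U.$$
By property 3, $E$ lies in $\mathbb S^n$ and has Hausdorff dimension zero.

Near each point outside $E$, the sequence $\Phi_k$ is eventually constant. Thus $\Phi$ is an injective immersion on $\mathbb B\setminus E$ and omits $C$ there. It has distortion at most $3$, and its restriction to $\mathbb S^n\setminus E$ is conformal.

An infinite branch $(x_k,U_k,W_k)$ of the tree of triples determines points $w\in E$ and $c\in C$ by
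$$\{w\}=\bigcap_k\overline{U_k},\qquad\{c\}=\bigcap_k(C\cap W_k).$$
By properties 2 and 3, these correspondences are bijections from the set of branches onto $E$ and onto $C$. Since $x_k\to w$ and $\Phi_k(x_k)\in\overline{W_k}$, we have $\Phi(w)=c$. So $\Phi$ maps $E$ bijectively onto $C$. It follows that $\Phi$ is injective on $\mathbb B$, hence an embedding. This proves (b)–(e).

By property 5, $\Phi_k|_{\mathbb S^n}$ is Cauchy in every $B^{nj}_{1/j,\,1+1/j}$. Its distributional limit is $f$, so $f$ lies in all these spaces. The first two embeddings in (F2) now give (a). ∎

## 5. Totally disconnected sets that force connections

Let $\mathcal G$ be a family of paths $[0,1]\to\mathbb R^m$ ending at $0$, compact in the uniform topology. A *$\mathcal G$-set* is a compact set $\Sigma$ in which every point is the initial point of a path of $\mathcal G$ contained in $\Sigma$.

A *pair* $(K,P)$ consists of a bounded connected open set $P\subset\mathbb R^m\setminus\{0\}$ and a compact set $K\subset P$.

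**Lemma 6.** *Given a pair $(K,P)$ and $\eta>0$, there are a finite set $A\subset P$ and finitely many pairs $(K_\iota,P_\iota)$ with these properties.*

1. *The sets $\overline{P_\iota}$ are disjoint subsets of $P$ of diameter at most $\eta$.*
2. *Let $\Sigma\supset A$ be a $\mathcal G$-set and let $c:\Sigma\cap P\to\{0,1\}$ be continuous. If $c$ is constant on each $\Sigma\cap K_\iota$, then it is constant on $\Sigma\cap K$.*

*Proof.* In this proof, "path" means a member of $\mathcal G$. Say that a path $g$ *reaches* a set $O$ if $g(t)\in O$ for some $t$ with $g([0,t])\subset P$. We use two observations.

(α) Let $O\subset P$ be open, and let $S$ be closed and contain no arc. A path reaching $O$ also reaches $O\setminus S$. Indeed, it must later leave $O$. Before doing so it traverses a nonconstant piece, whose image contains an arc.

(β) If every path starting in a compact set reaches an open set $O$, then all these paths reach one compact subset of $O$. Indeed, they form a compact family, and reaching an open set is an open condition. Apply this to an exhaustion of $O$ by relatively compact open sets.

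**Cells.** By (T2), cover $\overline P$ by finitely many open sets of diameter at most $\eta$ whose boundaries contain no arc. Let $S$ be the union of these boundaries. By Baire's theorem $S$ contains no arc, and in particular it is nowhere dense. Call the components of $P\setminus S$ *cells*. Each has diameter at most $\eta$.

Call two cells *adjacent* if both meet some open ball of diameter at most $\eta$ contained in $P$. Since $P$ is connected and the union of the cells is dense in it, the adjacency graph is connected.

By (α) and (β), there are cells $V_1,\dots,V_N$ such that every path starting in $K$ reaches one of them. Add finitely many cells so that the adjacency graph on this list is connected.

**Links.** For each edge $\ell=\{i,j\}$ of this graph, choose a segment joining $V_i$ to $V_j$ inside a ball that witnesses adjacency. As $m\ge3$, the segments can be chosen pairwise disjoint. Let $A$ be the set of their endpoints.

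Replace each segment by a planar continuum $Y_\ell$ that contains its endpoints and contains no arc. To do so, take a similar copy of a planar pseudo-arc whose diameter is attained at these endpoints, and compress it towards the segment. We can thus keep the sets $Y_\ell$ pairwise disjoint and inside their balls. They are one-dimensional, so by (T1) each set
$$V_i'=V_i\setminus\bigcup_\ell Y_\ell$$
is connected.

**The new pairs.** By (α) and (β), there are compact sets $K_i\subset V_i'$ such that:

- every path starting in $K$ reaches $\bigcup_iK_i$;
- every path starting in $A\cap V_i$ reaches $K_i$.

Choose connected open sets $P_i\supset K_i$ with $\overline{P_i}\subset V_i'$. Let $K_\ell=Y_\ell$, and let $P_\ell$ be a sufficiently thin connected neighborhood of $Y_\ell$. These pairs satisfy assertion 1.

Let $\Sigma$ and $c$ be as in assertion 2. The function $c$ is constant along any piece of a path in $\Sigma\cap P$. So its value at a point of $A\cap V_i$ equals its value on $\Sigma\cap K_i$. For an edge $\ell=\{i,j\}$, the two endpoints lie in $\Sigma\cap K_\ell$ and have the same value. Hence the values on $\Sigma\cap K_i$ and $\Sigma\cap K_j$ agree.

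Since the graph is connected, $c$ is constant on $\Sigma\cap\bigcup_iK_i$. Every point of $\Sigma\cap K$ is joined to this set within $\Sigma\cap P$. This proves assertion 2. ∎

**Proposition 7.** *For every pair $(\{a,b\},P)$ there is a compact totally disconnected set $Z\subset P$ such that every $\mathcal G$-set $\Sigma\supset Z$ contains a continuum that lies in $\overline P$ and contains $a$ and $b$.*

*Proof.* Start with the given pair as generation $0$. Obtain generation $k$ by applying Lemma 6 with $\eta=1/k$ to every pair of generation $k-1$. Let $Z$ be the closure of the union of $\{a,b\}$ and all the finite sets $A$ that occur.

For each $k\ge1$, all but finitely many points of $Z$ lie in the closures of the open sets of generation $k$. These are finitely many disjoint compact subsets of $P$ of diameter at most $1/k$. So $Z\subset P$, and $Z$ is totally disconnected.

Let $\Sigma\supset Z$ be a $\mathcal G$-set. Suppose that $a$ and $b$ lie in different components of the compact set $\Sigma\cap\overline P$. Then there is a continuous $c:\Sigma\cap\overline P\to\{0,1\}$ with $c(a)\ne c(b)$. By uniform continuity, $c$ is constant on $\Sigma\cap K'$ for every pair $(K',P')$ of a sufficiently late generation. Lemma 6 and downward induction give $c(a)=c(b)$, a contradiction. ∎

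### Proof of Theorem 2

Choose disjoint open balls $\Omega_M\subset\mathbb R^m\setminus\{0\}$, $M=1,2,\dots$, converging to $\{0\}$. In each $\Omega_M$ we construct two compact totally disconnected sets, $Z_M$ and $Z_M'$.

**The set $Z_M$, for (i).** Let $\mathcal G$ consist of all paths ending at $0$ with modulus $M\omega$. It is compact by the Arzelà–Ascoli theorem.

Embed $K_5$ in $\Omega_M$ with straight edges. Surround the edges by connected open subsets of $\Omega_M$ whose closures are disjoint for vertex-disjoint edges. Apply Proposition 7 to each of these sets and the endpoints of its edge. Let $Z_M$ be the union of the ten resulting sets.

Suppose that a compact set $\Sigma\supset Z_M\cup\{0\}$ is $\omega$-connected with constant $M$. Then it is a $\mathcal G$-set. So it contains ten continua joining the vertices in pairs, and those belonging to vertex-disjoint edges are disjoint.

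If $\Sigma$ embedded in $\mathbb S^2$, we could replace the images of these continua by polygonal arcs in small neighborhoods of them, keeping the same endpoints and the same disjointness. The arcs omit a point of $\mathbb S^2$, so this contradicts (T3).

**The set $Z_M'$, for (ii) and (iii).** Put
$$p=n-1+\frac1M,\qquad\alpha=\frac{n-1}{m-1}+\frac1M.$$
Let $\mathcal F_M$ consist of the maps $f:\mathbb S^n\to\mathbb R^m$ with $0\in f(\mathbb S^n)$ that satisfy at least one of the following:

- $f$ has modulus $M\omega$, belongs to $W^{1,p}$, and $\|Df\|_p\le M$;
- $f$ is $\alpha$-Hölder with constant $M$.

This family is compact in the uniform topology, by Arzelà–Ascoli and weak compactness in $L^p$. Let $\mathcal G$ consist of the paths $f\circ\gamma$ ending at $0$, where $f\in\mathcal F_M$ and $\gamma:[0,1]\to\mathbb S^n$ is a constant-speed minimizing geodesic. Then $\mathcal G$ is compact, and $f(\mathbb S^n)$ is a $\mathcal G$-set for each $f\in\mathcal F_M$.

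Choose a closed cube $Q\times[t_0,t_1]\subset\Omega_M$ with $Q\subset\mathbb R^{m-1}$, and a dense sequence $(y_i)$ in $Q$. Write $I_y=\{y\}\times[t_0,t_1]$. For $i\le j$, apply Proposition 7 to the endpoints of $I_{y_i}$ and its $1/j$-neighborhood in $\Omega_M$. Let $Z^{(j)}$ be the union of these $j$ sets.

We claim that for some $j$, no injective member of $\mathcal F_M$ has image containing $Z^{(j)}$. We then put $Z_M'=Z^{(j)}$.

Suppose instead that such an injective $f_j$ exists for every $j$. Along a subsequence, $f_j\to f\in\mathcal F_M$ uniformly. Given $y\in Q$, choose $i(j)\le j$ with $y_{i(j)}\to y$. Proposition 7 gives a continuum in $f_j(\mathbb S^n)$ that lies within $1/j$ of $I_{y_{i(j)}}$ and contains its endpoints. Because $f_j$ is an embedding, the preimage of this continuum is a continuum.

A subsequential Hausdorff limit of these preimages is a continuum $T_y\subset\mathbb S^n$ with $f(T_y)=I_y$. By uniform continuity of $f$, we have $\operatorname{diam}T_y\ge d$ for some $d>0$ independent of $y$.

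Cover $\mathbb S^n$ by finitely many open caps of diameter less than $d$, and let $\Lambda$ be the union of their boundary spheres. Every $T_y$ meets $\Lambda$. Hence the projection of $f(\Lambda)$ to $\mathbb R^{m-1}$ contains $Q$, and
$$\dim_Hf(\Lambda)\ge m-1.\tag{9}$$

In the Hölder case, $\dim_Hf(\Lambda)\le(n-1)/\alpha<m-1$. In the Sobolev case, Fubini's theorem lets us choose the radii so that $f$ is in $W^{1,p}$ on each boundary sphere. Since $p>n-1$, Morrey's inequality then gives $\mathcal H^{n-1}(f(\Lambda))<\infty$. Both cases contradict (9), which proves the claim.

**Conclusion.** The set
$$Z=\{0\}\cup\bigcup_M(Z_M\cup Z_M')$$
is compact, and it is zero-dimensional by (T1). Every set in (i) is $\omega$-connected with some integer constant $M$. Every map in (ii) or (iii) whose image contains $0$ belongs to some $\mathcal F_M$. So none of the listed sets contains $Z$.

Finally, add a small Cantor set through each isolated point of $Z$, with diameters tending to zero. The result is compact, perfect and zero-dimensional. It is the required Cantor set. ∎

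## 6. Proof of Corollary 3

If (1) holds, the map of Theorem 1 belongs to $\mathcal X$, by part (a) and (F2).

Suppose that (1) fails. By (F2), $\mathcal X\subset B^{n/P}_{P,1}$ for every finite $P>\max(n,n/s)$. Fix such a $P$. We claim that every continuous $f\in B^{n/P}_{P,1}$ satisfies
$$\sum_i\big(\operatorname{diam}f(U_i)\big)^P\le A_f<\infty\tag{10}$$
for all families of disjoint open caps $U_i\subset\mathbb S^n$.

The atomic decomposition [FJ] gives
$$f=\sum_{j\ge0}f_j,\qquad f_j=\sum_\nu\lambda_{j\nu}a_{j\nu},\qquad\sum_j\|(\lambda_{j\nu})_\nu\|_{\ell^P}<\infty.$$
Here $|a_{j\nu}|\le1$ and $|Da_{j\nu}|\le2^j$. For fixed $j$, the atoms are supported in caps of radius $\lesssim2^{-j}$ with bounded overlap. If $U_i$ has radius $r_i$, then
$$\operatorname{diam}f_j(U_i)\lesssim\min(1,2^jr_i)\,\max\{|\lambda_{j\nu}|:\operatorname{supp}a_{j\nu}\cap U_i\ne\emptyset\}.$$
By comparing volumes, the sum of $\min(1,2^jr_i)^n$ over the disjoint caps meeting any one support is bounded. Since $P>n$, it follows that
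$$\sum_i(\operatorname{diam}f_j(U_i))^P\lesssim\sum_\nu|\lambda_{j\nu}|^P.$$
Minkowski's inequality now gives (10).

**The case $s>n/m$.** Here we can take $P<m$. The sphere has arbitrarily fine covers by caps that split into a bounded number of disjoint families. So (10) gives $\mathcal H^P(f(\mathbb S^n))<\infty$. The image therefore contains no Cantor set of positive $m$-dimensional measure.

**The case $n=2$.** Non-overlapping subarcs of a minimizing geodesic are diameters of disjoint open caps. By (10), the restrictions of $f$ to these geodesics have uniformly bounded $P$-variation. Reparametrized by $P$-variation, they are $1/P$-Hölder with a uniform constant. Thus $f(\mathbb S^2)$ is $\omega$-connected for $\omega(t)=t^{1/P}$. By Theorem 2(i), there is a Cantor set contained in the image of no such embedding. ∎
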